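\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{notn}[subsection]{Notation}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{exmpls}[subsection]{Examples}
\renewcommand{\qedsymbol}{$\diamondsuit$}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\Psh}{\mathcal{P}rim_{sh}}
\newcommand{\YD}{{}^{B}_{B}\mathcal{YD}}
\newcommand{\Sh}{\mathit{Sh}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\asym}{\mathfrak{a}}
\DeclareMathOperator{\Prim}{Prim}
\DeclareMathOperator{\Br}{Bar}
\DeclareMathOperator{\Asc}{Asc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\pr}{pr}
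\def\noi{\noindent}
\def\ms{\medskip}

\begin{document}

\title{Non-connected and braided shuffle bialgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We remove the connectedness hypothesis from Ronco's Cartier--Milnor--Moore theorem for shuffle bialgebras. A shuffle bialgebra whose component of degree zero is a Hopf algebra $B$ is the bosonization of the enveloping algebra of its primitive part, and this fails for every bialgebra $B$ without antipode. The proof rests on an extension of the connected theorem to braided categories, in which the primitive operations are binary and are governed by a single identity. We also compute the homology of enveloping algebras. It follows that the operad of primitive operations is Koszul, and that the generators of its minimal model are indexed by the non-identity permutations.
\end{abstract}
\maketitle

\section*{Introduction}

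Our purpose is to classify all the shuffle bialgebras which are Hopf algebras, connected or not, in terms of their primitive elements, and to find a minimal resolution of the algebraic theory which acts on these elements.

Shuffle bialgebras were introduced by M. Ronco in \cite{Ro}. They carry one product for each shuffle, and the sum of these products gives an ordinary bialgebra. The main theorem of \cite{Ro} says that, over a field, the category of connected shuffle bialgebras is equivalent to the category of $\Psh$ algebras. It applies to the Hopf algebras of permutations, of surjections and of parking functions. Other natural examples are not connected. This is the case for the chains on a simplicial group with more than one vertex, and for the cotensor Hopf algebras of W. Nichols and M. Rosso (see \cite{Ni}, \cite{Ros}).

The component of degree zero of a shuffle bialgebra $H$ is a bialgebra $B$, and Ronco's theorem is the case where $B$ is the ground field. We prove in Theorem \ref{main} that, for any Hopf algebra $B$,
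$$H\cong \UU(\Prim(H))\# B,$$
and that $\Prim$ is an equivalence onto the category of $\Psh$ algebras in Yetter--Drinfeld modules over $B$. This is the analogue for shuffle bialgebras of the Cartier--Gabriel--Kostant theorem. The characteristic is arbitrary, $B$ need not be pointed or cocommutative, and its antipode need not be bijective. The hypothesis cannot be weakened: the statement fails for every bialgebra $B$ which has no antipode.

The second result concerns the theory $\Psh$ itself, which is described in \cite{Ro} by generators and relations. We determine all its higher syzygies. The coloured operad $\Psh$ is Koszul, and its minimal model has one generator of arity $k\geq 2$ for each permutation with $k-1$ descents (Theorem \ref{koszul}). This follows from a complex of Chevalley--Eilenberg type which computes the homology of any connected shuffle bialgebra from its primitive part (Theorem \ref{homology}).

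The general structure theorem of J.-L. Loday for triples of operads \cite{Lo} deals with connected bialgebras in vector spaces. The later works \cite{LR2} and \cite{DK} develop homological algebra for shuffle algebras, without a coproduct. For ordinary braided Hopf algebras, theorems of Cartier--Milnor--Moore type are due to V. Kharchenko \cite{Kh}, A. Ardizzoni \cite{Ar} and C. Westerland \cite{We}. They need an involutive braiding or primitive generation, and for a general braiding no presentation of the primitive operations is available (see the introduction of \cite{We}). Shuffle bialgebras behave better, because a commutator is needed only when the first argument is placed entirely after the second one, so that the square of the braiding never occurs. Finally, X. Fang and M. Rosso \cite{FR} describe the products on a given cotensor coalgebra by means of multi-braces. Here the cotensor structure is part of the conclusion, and binary operations suffice.

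We proceed in four steps:
\begin{enumerate}
\item We define $\Psh$ algebras in a category with a braiding, possibly not invertible, by the single identity $b_1b_1(1-t_2)=b_1b_2(1-t_1)$.
\item We show that this identity is the confluence condition of a rewriting rule, in the manner of G. Bergman's diamond lemma \cite{Be}. This gives a Poincar\'e--Birkhoff--Witt theorem. With the idempotent of Loday and Ronco \cite{LR1}, already used in \cite{Ro}, we obtain the connected theorem in the braided setting, and in particular over any commutative ring.
\item We encode a shuffle bialgebra in an ordinary bialgebra, and apply D. Radford's theorem \cite{Ra} to reduce the general case to the connected braided one.
\item We filter the bar complex of an enveloping algebra, following the method of S. Priddy \cite{Pr}, and obtain the homological results.
\end{enumerate}
\ms

Here is the plan of the paper. Section 1 fixes the notation on braided categories and on words. Shuffle algebras and shuffle bialgebras in a braided category are defined in Sections 2 and 3. Section 4 treats the primitive elements in the connected case, and Section 5 contains the main theorem. The homological results are in Section 6. In Section 7 we apply them and the main theorem to simplicial groups, to quantum quasi-shuffle algebras and to free shuffle algebras. The preshuffle and grafting bialgebras of \cite{Ro} are not considered here.

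\section{Preliminaries}

Throughout, $K$ is a field and $[n]=\{1,\dots,n\}$. Identity morphisms are written $1$, and we use Sweedler's notation without the summation sign.
\ms

\noi{\bf Lax braided categories.} We denote by $(\CC,\otimes,\one)$ an abelian monoidal category whose tensor product is additive and right exact in each variable. Associativity and unit constraints are omitted. We assume that $\CC$ has a {\it lax braiding}: a natural family of morphisms $c=c_{X,Y}:X\otimes Y\to Y\otimes X$, not necessarily invertible, such that
$$c_{X,Y\otimes Z}=(1\otimes c)(c\otimes 1),\qquad c_{X\otimes Y,Z}=(c\otimes 1)(1\otimes c),\qquad c_{\one,X}=c_{X,\one}=1 .$$
The Yang--Baxter equation follows by naturality. As usual, the tensor product of two algebras in $\CC$ is an algebra for $(\mu\otimes\mu)(1\otimes c\otimes 1)$, so bialgebras in $\CC$ are defined. Modules and chain complexes over a commutative ring are examples. Vector spaces are always equipped with the flip.

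A graded object is a sequence $V=(V_n)_{n\geq 0}$ in $\CC$. It is {\it positively graded} if $V_0=0$.
\ms

\noi{\bf Yetter--Drinfeld modules.} Let $B$ be a bialgebra over $K$. A Yetter--Drinfeld module is a left $B$-module and left $B$-comodule such that
$$(h_{(1)}\triangleright v)_{(-1)}h_{(2)}\otimes (h_{(1)}\triangleright v)_{(0)}=h_{(1)}v_{(-1)}\otimes h_{(2)}\triangleright v_{(0)} .$$
These modules form a category $\YD$ of the above type, with $c(v\otimes w)=v_{(-1)}\triangleright w\otimes v_{(0)}$. We need the following result (Theorems 1 and 3 of \cite{Ra}; the formulation in braided terms is due to S. Majid, see \cite{Ma}).

\begin{thm}\label{radford}
{\rm (1)} If $R$ is a bialgebra in $\YD$, with coproduct $r\mapsto r^{1}\otimes r^{2}$, then $R\# B:=R\otimes B$ is a bialgebra over $K$ for
\begin{align*}
(r\otimes g)(s\otimes h)&=r\,(g_{(1)}\triangleright s)\otimes g_{(2)}h,\\
\Delta(r\otimes g)&=(r^{1}\otimes r^{2}_{(-1)}g_{(1)})\otimes (r^{2}_{(0)}\otimes g_{(2)}).
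\end{align*}

\noi{\rm (2)} Suppose that $B$ has an antipode $\mathsf S$. Let $A$ be a bialgebra containing $B$, with a bialgebra retraction $\kappa:A\to B$. Then $R=\{a\mid a_{(1)}\otimes\kappa(a_{(2)})=a\otimes 1\}$ is a subalgebra of $A$, and a bialgebra in $\YD$ for the action, coaction and coproduct
$$h\triangleright r=h_{(1)}r\,\mathsf S(h_{(2)}),\qquad r\mapsto \kappa(r_{(1)})\otimes r_{(2)},\qquad r\mapsto r_{(1)}\mathsf S\kappa(r_{(2)})\otimes r_{(3)}.$$
The multiplication $R\# B\to A$ is an isomorphism of bialgebras.
\end{thm}

\noi{\bf Words.} The letters $I,J,L,S,T$ stand for finite sets of positive integers. We write $I<J$ when every element of $I$ is smaller than every element of $J$; this is true if one of the sets is empty. On non-empty sets the relation is transitive. Two disjoint sets {\it overlap}, written $I\sim J$, if neither $I<J$ nor $I>J$.

\begin{defn}
A {\it word} of length $k$ on $I$ is a sequence $F=(I_1,\dots,I_k)$ of disjoint non-empty sets, called blocks, whose union is $I$. A position $i\in[k-1]$ is an {\it ascent} if $I_i<I_{i+1}$, and $\Asc(F)$ is the set of ascents. The word is {\it increasing} if $\Asc(F)=[k-1]$, and {\it ascent-free} if $\Asc(F)=\emptyset$. An {\it inversion} is a pair $p<q$ such that $I_p>I_q$.
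\end{defn}

We write $G\prec F$ if $G$ is shorter than $F$, or has the same length and fewer inversions. This relation is well founded.

\begin{rem}\label{runs}
A word is ascent-free when $\max I_i>\min I_{i+1}$ for all $i$. Listing the blocks one after the other, each in increasing order, we get a permutation whose maximal increasing runs are the blocks. Hence the ascent-free words of length $k$ on $[n]$ are in bijection with the permutations of $[n]$ having $k-1$ descents.
\end{rem}

For a graded object $V$ we put $V_I:=V_{|I|}$ and $V_F:=V_{I_1}\otimes\dots\otimes V_{I_k}$. All families of morphisms indexed by sets are assumed invariant under increasing relabellings of the union of these sets.

\section{Braided shuffle algebras}

An $(n,m)$-shuffle amounts to a decomposition $[n+m]=I\sqcup J$ with $|I|=n$, where $I$ is the set of positions given to the first argument. We index the products by such pairs, as in \cite{DK}.

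\begin{defn}
A {\it shuffle algebra} in $\CC$ is a graded object $A$ with morphisms $\mu_{I,J}:A_I\otimes A_J\to A_{I\cup J}$, for disjoint and possibly empty $I$ and $J$, such that
$$\mu_{I\cup J,L}(\mu_{I,J}\otimes 1)=\mu_{I,J\cup L}(1\otimes\mu_{J,L}),$$
and with a morphism $\eta:\one\to A_0$ such that $\mu_{\emptyset,I}(\eta\otimes 1)=1=\mu_{I,\emptyset}(1\otimes\eta)$. It is {\it connected} if $\eta$ is an isomorphism.
\end{defn}

We denote by $\overline A$ the part of positive degree, and by $\mu_F$ the iterated product on $A_F$. On elements we write $x\bullet_{I,J}y$, or simply $xy$ when one factor has degree zero.

Let $V$ be positively graded. Put $\Sh(V)_I:=\bigoplus_F V_F$, the sum being over all words on $I$. Concatenation of words makes $\Sh(V)$ a connected shuffle algebra. It is free on $V$, since a morphism $f:V\to A$ extends uniquely, by $\mu_Ff^{\otimes k}$ on $V_F$. An increasing word on $I$ is determined by the sizes of its blocks. So the summands indexed by increasing words form a copy of the graded object
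$$T(V)=\bigoplus_{k\geq 0}V^{\otimes k}\subseteq \Sh(V).$$

The tensor product of graded objects may be written as
$$(A\otimes A')_I=\bigoplus_{I=S\sqcup T,\ S<T}A_S\otimes A'_T .$$

\begin{lem}\label{tensor}
Let $A$ and $A'$ be shuffle algebras. Define the product of the summands $A_S\otimes A'_T$ and $A_{S'}\otimes A'_{T'}$ to be $(\mu_{S,S'}\otimes\mu_{T,T'})(1\otimes c\otimes 1)$ if $S\cup S'<T\cup T'$, and zero otherwise. Then $A\otimes A'$ is a shuffle algebra, and this tensor product of shuffle algebras is associative.
\end{lem}

\begin{proof}
Both products of three summands vanish unless $S\cup S'\cup S''<T\cup T'\cup T''$. When this condition holds, so do the conditions for the intermediate products, and the verification is the one for ordinary algebras in $\CC$. Likewise, the two products on $A\otimes A'\otimes A''$ vanish unless the positions given to each tensor factor precede those given to the later ones. In that case they agree by the axioms of $c$.
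\end{proof}

\section{Braided shuffle bialgebras}

\begin{defn}
A {\it shuffle bialgebra} in $\CC$ is a shuffle algebra $H$ with a structure of graded counital coalgebra, such that $\Delta:H\to H\otimes H$ and $\epsilon:H\to\one$ are homomorphisms of shuffle algebras. Here $\one$ is placed in degree zero.
\end{defn}

Write $\Delta_{p,q}:H_{p+q}\to H_p\otimes H_q$ for the components of $\Delta$, and $\Delta_{S,T}:=\Delta_{|S|,|T|}$. For $I\sqcup J=S\sqcup T$ with $S<T$, the compatibility reads
\begin{equation}\label{compat}
\Delta_{S,T}\,\mu_{I,J}=(\mu_{I\cap S,J\cap S}\otimes\mu_{I\cap T,J\cap T})(1\otimes c\otimes 1)(\Delta_{I\cap S,I\cap T}\otimes\Delta_{J\cap S,J\cap T}).
\end{equation}
In particular $H_0$ is a bialgebra. The connected shuffle bialgebras in vector spaces are exactly those of \cite{Ro}, with a unit adjoined.

For a shuffle algebra $A$, let $\delta:=1\otimes\eta+\eta\otimes 1:\overline A\to A\otimes A$. If $H$ is a connected shuffle bialgebra, its {\it primitive part} $\Prim(H)$ is the kernel of $\Delta-\delta$ on $\overline H$.

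\begin{exmpls}\label{examples}
{\bf a) Free shuffle algebras.} The restriction of $\delta$ to $V$ extends to a homomorphism $\Delta:\Sh(V)\to\Sh(V)\otimes\Sh(V)$. It is coassociative and counital, because these are equalities between homomorphisms and they hold on $V$.
\ms

\noi{\bf b) Simplicial monoids.} For $I\subseteq[n]$, let $p_I:\{0,\dots,n\}\to\{0,\dots,|I|\}$ be the non-decreasing surjection $j\mapsto|I\cap[j]|$. Let $G$ be a simplicial monoid. On $K[G]=(K[G_n])_{n\geq 0}$ put
$$x\bullet_{I,J}y:=p_I^*(x)\,p_J^*(y),\qquad \Delta_{s,n-s}(z):=z|_{\{0,\dots,s\}}\otimes z|_{\{s,\dots,n\}},$$
for $I\sqcup J=[n]$. These are the terms of the Eilenberg--Zilber product, without their signs, and the Alexander--Whitney coproduct. Both products of three simplices $x,y,z$ are equal to $p_I^*(x)p_J^*(y)p_L^*(z)$. The restrictions of $p_I$ to $\{0,\dots,s\}$ and $\{s,\dots,n\}$ are, after relabelling, $p_{I\cap S}$ and $p_{I\cap T}$, where $S=[s]$ and $T=[n]\setminus S$. This gives (\ref{compat}). So $K[G]$ is a shuffle bialgebra, and it is connected only if $G_0$ is trivial.
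\ms

\noi{\bf c) Tensor powers of a bialgebra.} Let $B$ be any bialgebra over $K$, and put $H_n:=B^{\otimes(n+1)}$. A non-decreasing surjection $p:X\to Y$ of finite totally ordered sets defines an algebra homomorphism $p^*:B^{\otimes Y}\to B^{\otimes X}$, by iterated coproducts along the fibres. By coassociativity, $(pq)^*=q^*p^*$. Put $x\bullet_{I,J}y:=p_I^*(x)p_J^*(y)$, and let $\Delta_{s,n-s}$ be induced by the surjection
$$\{0,\dots,s\}\sqcup\{s,\dots,n\}\longrightarrow\{0,\dots,n\}.$$
Associativity is checked as in {\bf b)}, and $\Delta$ is coassociative, with the counit of $B$ as counit. The maps $\Delta_{S,T}\,p_I^*$ and $(p_{I\cap S}^*\otimes p_{I\cap T}^*)\Delta_{I\cap S,I\cap T}$ are induced by the same surjection. Since $\Delta_{S,T}$ is an algebra homomorphism, (\ref{compat}) follows. Hence $H$ is a shuffle bialgebra with $H_0=B$.
\end{exmpls}

\section{Primitive elements of connected shuffle bialgebras}

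\begin{notn}\label{operators}
Let $V$ be a positively graded object of $\CC$, with morphisms
$$b_{I,J}:V_I\otimes V_J\to V_{I\cup J}\qquad\text{for all disjoint $I,J$ such that } I\not<J .$$
For a word $F=(I_1,\dots,I_k)$ and $i\in[k-1]$, let $s_iF$ and $m_iF$ be obtained by exchanging and by merging the blocks $I_i$ and $I_{i+1}$. We define three morphisms from $V_F$ to $\Sh(V)$:
\begin{enumerate}
\item $t_i:V_F\to V_{s_iF}$ applies $c$ to the factors $i,i+1$ if $I_i>I_{i+1}$, and is zero otherwise;
\item $b_i:V_F\to V_{m_iF}$ applies $b_{I_i,I_{i+1}}$ to these factors if $i\notin\Asc(F)$, and is zero otherwise;
\item $\rho_i:=1-t_i-b_i$.
\end{enumerate}
\end{notn}

Both $t_i$ and $b_i$ take $V_F$ to summands indexed by words $G\prec F$. The image of $t_i$ lies in words having an ascent at $i$, so $t_i^2=0$. We have $t_it_j=t_jt_i$ for $|i-j|>1$, and
\begin{equation}\label{braid}
t_it_{i+1}t_i=t_{i+1}t_it_{i+1}.
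\end{equation}
Indeed, both sides vanish unless $I_i>I_{i+1}>I_{i+2}$, and then (\ref{braid}) is the Yang--Baxter equation.

\begin{defn}\label{defprim}
A {\it $\Psh$ algebra} in $\CC$ is a pair $(V,b)$ as above such that
\begin{equation}\label{identity}
b_1b_1(1-t_2)=b_1b_2(1-t_1)
\end{equation}
on $V_F$, for every ascent-free word $F$ of length three.
\end{defn}

The next computation is used twice: to show that (\ref{identity}) holds in shuffle algebras, and to show that no other relation is needed.

\begin{lem}\label{key}
Let $(V,b)$ be as in Notation \ref{operators}, let $F=(I,J,L)$ be ascent-free, and put $\Theta:=b_1(1-t_2)-b_2(1-t_1)$. On $V_F$ we have
\begin{equation}\label{keyeq}
\rho_2(1-t_1+t_1t_2)-\rho_1(1-t_2+t_2t_1)=\rho_1\Theta+b_1\Theta .
\end{equation}
In each non-zero term of this formula, $\rho_i$ is applied to a word of which $i$ is not an ascent.
\end{lem}

\begin{proof}
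By (\ref{braid}), $(1-t_2)(1-t_1+t_1t_2)=(1-t_1)(1-t_2+t_2t_1)$. So the left side of (\ref{keyeq}) equals
$$b_1(1-t_2+t_2t_1)-b_2(1-t_1+t_1t_2)=\Theta+b_1t_2t_1-b_2t_1t_2 .$$
The morphisms $b_1t_2t_1$ and $t_1b_2$ vanish unless $I>J\cup L$. In that case $t_2t_1=c_{V_I,V_J\otimes V_L}$, and they agree by naturality of $c$. In the same way $b_2t_1t_2=t_1b_1$, both being zero unless $I\cup J>L$.

Next, $b_1t_2$ is zero unless $J>L$, and its target is indexed by $(I\cup L,J)$. Therefore $t_1b_1t_2=0$. Similarly $t_1b_2t_1=0$. Hence $t_1\Theta=t_1b_1-t_1b_2$, and the left side of (\ref{keyeq}) is $(1-t_1)\Theta=\rho_1\Theta+b_1\Theta$.

For the last assertion, recall that $I\not<J$ and $J\not<L$. If $I>J$ or $J>L$, then also $I\not<L$ by transitivity. Now $\rho_2$ is applied to $F$, to $(J,I,L)$ when $I>J$, and to $(L,I,J)$. On the left side, $\rho_1$ is applied to $F$, to $(I,L,J)$ when $J>L$, and to $(J,L,I)$. On the right side it is applied to $(I\cup J,L)$, $(I\cup L,J)$, $(I,J\cup L)$ and $(J,I\cup L)$. In none of these cases is the position an ascent.
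\end{proof}

For a shuffle algebra $A$, we define on $\overline A$
\begin{equation}\label{bracket}
b_{I,J}:=\begin{cases}\mu_{I,J}-\mu_{J,I}\,c,&\text{if } I>J,\\ \mu_{I,J},&\text{if } I\sim J.\end{cases}
\end{equation}

\begin{prop}\label{primsub}
Let $A$ be a shuffle algebra in $\CC$.
\begin{enumerate}
\item The operations {\rm (\ref{bracket})} make $\overline A$ a $\Psh$ algebra.
\item The morphism $\delta:\overline A\to\overline{A\otimes A}$ is a homomorphism of $\Psh$ algebras.
\item If $A$ is a connected shuffle bialgebra, then $\Prim(A)$ is a $\Psh$ subalgebra of $\overline A$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The multiplication $M:\Sh(\overline A)\to A$ satisfies $M\rho_i=0$ on $A_F$ whenever $i\notin\Asc(F)$. Applying $M$ to (\ref{keyeq}) we get $b_1\Theta=0$, which is (\ref{identity}).

(2) For non-empty $I$ and $J$, the definition of the product of $A\otimes A$ gives
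$$\mu_{I,J}(\delta\otimes\delta)-\delta\mu_{I,J}=\begin{cases}1:A_I\otimes A_J\to A_I\otimes A_J,&\text{if } I<J,\\ c:A_I\otimes A_J\to A_J\otimes A_I,&\text{if } I>J,\\ 0,&\text{if } I\sim J.\end{cases}$$
This settles the case $I\sim J$. For $I>J$, the naturality of $c$ gives
$$b_{I,J}(\delta\otimes\delta)=(\delta\mu_{I,J}+c)-(\delta\mu_{J,I}+1)c=\delta\, b_{I,J}.$$

(3) $\Prim(A)$ is the equalizer of the homomorphisms $\Delta$ and $\delta$.
\end{proof}

\begin{rem}
Take $\CC$ to be vector spaces. Write $b_{I,J}(x\otimes y)$ as $[x,y]$ if $I>J$, and as $x\cdot y$ if $I\sim J$. These are the operations $\{y,x\}$ and $B^{\gamma}(x;y)$ of \cite{Ro}. For $x,y,z$ placed at $I,J,L$, identity (\ref{identity}) unfolds as follows:
$$\begin{array}{ll}
I>J>L:& [[x,y],z]-[x,z]\cdot y=[x,[y,z]]-y\cdot[x,z],\\
I>J\cup L,\ J\sim L:& [x,y]\cdot z=[x,y\cdot z]-y\cdot[x,z],\\
I>J,\ I\sim L,\ J\sim L:& [x,y]\cdot z=x\cdot(y\cdot z)-y\cdot(x\cdot z),\\
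I\sim J,\ I\cup J>L:& [x\cdot y,z]-[x,z]\cdot y=x\cdot[y,z],\\
I\sim J,\ I\sim L,\ J>L:& (x\cdot y)\cdot z-(x\cdot z)\cdot y=x\cdot[y,z],\\
I\sim J,\ J\sim L:& (x\cdot y)\cdot z=x\cdot(y\cdot z).
\end{array}$$
By Corollary \ref{free} below, these identities generate all the relations which hold between these operations in shuffle algebras. So Definition \ref{defprim} does give Ronco's theory. The defining list in Section 4 of the arXiv version of \cite{Ro} should be read accordingly: two signs of the first identity are reversed there, and the third and fifth identities are not displayed.
\end{rem}

\begin{defn}
The {\it enveloping algebra} $\UU(V)$ of a $\Psh$ algebra $V$ is the quotient of $\Sh(V)$ by the images of the morphisms $\rho_i:V_F\to\Sh(V)$, for all words $F$ and all positions $i\notin\Asc(F)$.
\end{defn}

This family of relations is stable under concatenation and $\otimes$ is right exact, so $\UU(V)$ is a connected shuffle algebra. By construction, $\UU$ is left adjoint to the functor $A\mapsto\overline A$ of Proposition \ref{primsub}.

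\begin{thm}\label{pbw}
For every $\Psh$ algebra $V$ in $\CC$, the composite $T(V)\subseteq\Sh(V)\to\UU(V)$ is an isomorphism of graded objects.
\end{thm}

\begin{proof}
Define $N:\Sh(V)\to T(V)$ on $V_F$ by induction for $\prec$. If $F$ is increasing, $N$ is the identity. Otherwise $N:=N(t_i+b_i)$, where $i$ is the first position which is not an ascent. By induction, the composite of $N$ with $T(V)\to\UU(V)$ is the quotient map. So $N$ induces the required inverse, provided that
$$N\rho_j=0\ \text{ on } V_F,\ \text{ for all } j\notin\Asc(F).$$
Assume this for all words $G\prec F$, and let $i$ be as above. The case $j=i$ holds by definition.

Let $j>i+1$. Denote by $r$ the morphism which applies $t+b$ to the factors $i,i+1$ and to the factors $j,j+1$ at the same time. The targets of $t_i+b_i$ are indexed by words $G\prec F$ in which $I_j$ and $I_{j+1}$ are still adjacent blocks. The induction hypothesis gives $N(t_i+b_i)=Nr$. In the same way $N(t_j+b_j)=Nr$. Hence $N\rho_j=N\rho_i=0$.

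Let $j=i+1$. Apply Lemma \ref{key} to the blocks $I_i,I_{i+1},I_{i+2}$, tensor it with the identity of the remaining factors, and compose with $N$. The term $b_1\Theta$ is zero by (\ref{identity}). Apart from the two terms $\rho_{i+1}$ and $-\rho_i$, every other term is a morphism into some $V_G$ with $G\prec F$, followed by $\rho$ at a position which is not an ascent of $G$. These terms are killed by $N$. Hence $N\rho_{i+1}=N\rho_i=0$.
\end{proof}

Let $\Delta^c$ be the deconcatenation coproduct of $T(V)$.

\begin{lem}\label{deconc}
Let $A$ be a connected shuffle algebra, let $\Delta:A\to A\otimes A$ be a homomorphism, and let $j:V\to\overline A$ satisfy $\Delta j=\delta j$. Let $\phi:T(V)\to A$ be given by $\mu_Fj^{\otimes k}$ on $V_F$, for $F$ increasing of length $k$. Then $\Delta\phi=(\phi\otimes\phi)\Delta^c$.
\end{lem}

\begin{proof}
On $V_F$ we have $\Delta\phi=\mu_F(\delta j)^{\otimes k}$, the product being taken in $A\otimes A$. A term of its expansion sends each block to the left or to the right tensor factor. It vanishes unless the blocks sent to the left precede the others, that is, unless they are $I_1,\dots,I_r$ for some $0\leq r\leq k$. In that term every braiding involves the unit, and we get $\phi\otimes\phi$ on $V_{(I_1,\dots,I_r)}\otimes V_{(I_{r+1},\dots,I_k)}$.
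\end{proof}

The next statement is the rigidity theorem of Loday and Ronco (Theorem 2.6 of \cite{LR1}). We repeat their argument in a form which is valid in $\CC$.

\begin{prop}\label{rigid}
Let $H$ be a connected shuffle bialgebra in $\CC$, and let $j:P\to H$ be the inclusion of $P=\Prim(H)$. Then $\phi:T(P)\to H$ is an isomorphism.
\end{prop}

\begin{proof}
For $p,q\geq1$, let $m_{p,q}:H_p\otimes H_q\to H_{p+q}$ be the product $\mu_{I,J}$ with $I<J$. For $0<s<n=p+q$, formula (\ref{compat}) becomes
$$\Delta_{s,n-s}\,m_{p,q}=\begin{cases}(1\otimes m_{p-s,q})(\Delta_{s,p-s}\otimes1),&s<p,\\ 1,&s=p,\\ (m_{p,s-p}\otimes1)(1\otimes\Delta_{s-p,n-s}),&s>p.\end{cases}$$
Define $e_n:H_n\to H_n$, for $n\geq 1$, by
\begin{equation}\label{idem}
e_n:=1-\sum_{0<p<n}m_{p,n-p}(e_p\otimes1)\Delta_{p,n-p}.
\end{equation}
We claim that $\Delta_{s,n-s}e_n=0$ for $0<s<n$. By induction on $n$, the terms with $p>s$ contribute zero. By coassociativity, the remaining ones give
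$$\Bigl(\bigl(1-e_s-\sum_{0<p<s}m_{p,s-p}(e_p\otimes1)\Delta_{p,s-p}\bigr)\otimes1\Bigr)\Delta_{s,n-s}=0 .$$
So $e_n=j\bar e_n$ for a morphism $\bar e_n:H_n\to P_n$. Define $\psi:H\to T(P)$ by $\psi_0=1$ and
$$\psi_n:=\bar e_n+\sum_{0<p<n}(\bar e_p\otimes\psi_{n-p})\Delta_{p,n-p}.$$
Formula (\ref{idem}) gives $\phi\psi=1$, by induction on the degree.

Let $\pr:T(P)\to P$ be the projection. By Lemma \ref{deconc} and induction on $n$,
$$e_n\phi=\phi-\sum_{0<p<n}m_{p,n-p}\bigl((j\pr)\otimes\phi\bigr)\Delta^c_{p,n-p}=j\pr,$$
because the sum is zero on $P$ and equals $\phi$ on $P^{\otimes k}$ for $k\geq2$. Thus $\bar e\phi=\pr$. Using Lemma \ref{deconc} and induction once more, $\psi_n\phi=\pr+\sum_{0<p<n}(\pr\otimes 1)\Delta^c_{p,n-p}=1$.
\end{proof}

\begin{thm}\label{connected}
{\bf a)} If $V$ is a $\Psh$ algebra in $\CC$, then $\UU(V)$ is a connected shuffle bialgebra. It is isomorphic to $(T(V),\Delta^c)$ as a coalgebra, and $\Prim(\UU(V))=V$.

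\noi{\bf b)} If $H$ is a connected shuffle bialgebra in $\CC$, then the canonical morphism $\UU(\Prim(H))\to H$ is an isomorphism of shuffle bialgebras.

\noi Hence $\UU$ and $\Prim$ are inverse equivalences of categories.
\end{thm}

\begin{proof}
{\bf a)} Let $j:V\to\UU(V)$ be the canonical morphism. By Proposition \ref{primsub}, $\delta j$ is a homomorphism of $\Psh$ algebras. So it extends to a homomorphism $\Delta:\UU(V)\to\UU(V)\otimes\UU(V)$. By Lemma \ref{deconc}, the isomorphism of Theorem \ref{pbw} identifies $\Delta$ with $\Delta^c$. In particular $\Delta$ is coassociative and counital. The reduced deconcatenation vanishes on $V$ and is a split monomorphism on $\bigoplus_{k\geq2}V^{\otimes k}$, so its kernel is $V$.

{\bf b)} The canonical morphism is a homomorphism of shuffle algebras. It commutes with the coproducts, because it does so on generators. Its composite with the isomorphism of Theorem \ref{pbw} is the isomorphism $\phi$ of Proposition \ref{rigid}.
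\end{proof}

\section{Primitive elements of non-connected shuffle bialgebras}

In this section $B$ is a bialgebra over $K$. A {\it shuffle bialgebra over $B$} is a shuffle bialgebra $H$ in vector spaces with $H_0=B$. Morphisms are required to be the identity on $B$.

We first reduce the axioms of a shuffle bialgebra to those of an ordinary one. The device is the Hadamard product of \cite{Ro} with a tensor space; compare the decorated Fock functors of \cite{AM}.

Let $\CC$ be the category of vector spaces or $\YD$. Let $H$ be a graded object with morphisms $\mu_{I,J}$, $\Delta_{p,q}$, $\eta$ and $\epsilon$, on which no axiom is imposed. For a vector space $E$, put
$$\widehat H:=\bigoplus_{n\geq0}H_n\otimes E^{\otimes n},$$
where $B$ acts and coacts on the first factor only. For $u\in E^{\otimes n}$, $v\in E^{\otimes m}$ and $[n+m]=I\sqcup J$ with $|I|=n$, let $u\bullet_{I,J}v$ be the tensor which has the factors of $u$ in the positions $I$ and those of $v$ in the positions $J$. The product of $\widehat H$ is
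$$(x\otimes u)(y\otimes v):=\sum_{I,J}(x\bullet_{I,J}y)\otimes(u\bullet_{I,J}v).$$
The $(p,q)$ component of its coproduct applies $\Delta_{p,q}$ to $H_{p+q}$ and cuts $E^{\otimes(p+q)}$ after the $p$-th factor.

\begin{lem}\label{hat}
If $H$ is a shuffle bialgebra in $\CC$, then $\widehat H$ is a bialgebra in $\CC$. The converse holds if $\dim E\geq3$.
\end{lem}

\begin{proof}
The two sides of the associativity law for $x\otimes u$, $y\otimes v$, $z\otimes w$ are sums over the decompositions $I\sqcup J\sqcup L$. The terms indexed by $(I,J,L)$ are the two sides of the corresponding axiom of $H$, multiplied by one and the same tensor $(u\bullet_{I,J}v)\bullet_{I\cup J,L}w$.

In the same way, the two sides of the bialgebra law are sums over the pairs of decompositions $I\sqcup J=S\sqcup T$ with $S<T$. The terms are the two sides of (\ref{compat}), multiplied by the tensor $u\bullet_{I,J}v$ cut after the factor $|S|$. The unit, counit and coassociativity axioms correspond directly.

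This proves the first assertion. For the converse, take for $u,v,w$ tensor powers of three linearly independent vectors. Then the tensors attached to different terms are linearly independent.
\end{proof}

For $E=K$ we get the bialgebra $(H,*,\Delta)$, where $x*y=\sum_{I,J}x\bullet_{I,J}y$. It is graded, so it has an antipode if and only if $H_0$ has one.

Given a shuffle bialgebra $H$ over $B$, put
\begin{align*}
H^{co}_n&:=\{x\in H_n\mid\Delta_{n,0}(x)=x\otimes1\}&&\text{for } n\geq0,\\
\Prim(H)_n&:=\{x\in H^{co}_n\mid\Delta_{p,n-p}(x)=0\text{ for }0<p<n\}&&\text{for } n\geq1.
\end{align*}
For $B=K$ this is the primitive part defined before. If $B$ is a group algebra, $\Prim(H)$ is spanned by the elements of positive degree such that $\Delta(x)=x\otimes1+g\otimes x$ for some $g$ in the group.

Given a connected shuffle bialgebra $R$ in $\YD$, let $(R\# B)_n:=R_n\otimes B$, with
\begin{align*}
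(r\otimes g)\bullet_{I,J}(s\otimes h)&:=\bigl(r\bullet_{I,J}(g_{(1)}\triangleright s)\bigr)\otimes g_{(2)}h,\\
\Delta_{p,q}(r\otimes g)&:=(r^{1}\otimes r^{2}_{(-1)}g_{(1)})\otimes(r^{2}_{(0)}\otimes g_{(2)}),
\end{align*}
where $\Delta_{p,q}(r)=r^1\otimes r^2$.

\begin{prop}\label{boson}
{\rm (1)} $R\# B$ is a shuffle bialgebra over $B$. Moreover, $(R\# B)^{co}=R\otimes1$ and $\Prim(R\# B)=\Prim(R)\otimes1$.

\noi{\rm (2)} If $B$ has an antipode, then $R\mapsto R\# B$ is an equivalence from connected shuffle bialgebras in $\YD$ to shuffle bialgebras over $B$, with inverse $H\mapsto H^{co}$.
\end{prop}

\begin{proof}
We take $E=K^3$.

(1) By construction $\widehat{R\# B}=\widehat R\# B$, so the first assertion follows from Theorem \ref{radford} and Lemma \ref{hat}. We have $\Delta_{n,0}(r\otimes g)=(r\otimes g_{(1)})\otimes g_{(2)}$, which gives $(R\# B)^{co}=R\otimes 1$. Applying the counit of $B$, we see that $\Delta_{p,q}(r\otimes1)$ vanishes if and only if $\Delta_{p,q}(r)$ does.

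(2) Let $H$ be a shuffle bialgebra over $B$, and put $R:=H^{co}$, so that $R_0=K$. The projection $\kappa:\widehat H\to B$ onto the component of degree zero is a bialgebra retraction. The subalgebra which Theorem \ref{radford} attaches to it is $\bigoplus_nR_n\otimes E^{\otimes n}$. Separating terms as in the proof of Lemma \ref{hat}, we find that $R$ is closed under each product $\bullet_{I,J}$.

Radford's action and coaction leave the factor $E^{\otimes n}$ unchanged. On $R_n$ they are $h\triangleright r=h_{(1)}r\,\mathsf S(h_{(2)})$ and $\Delta_{0,n}$. The $(p,q)$ component of Radford's coproduct cuts the factor $E^{\otimes(p+q)}$ and applies $(\theta\otimes1)\Delta_{p,q}$ to $R_{p+q}$. Here $\theta(x)=x_{(0)}\mathsf S(x_{(1)})$, where $\Delta_{p,0}(x)=x_{(0)}\otimes x_{(1)}$. So Radford's bialgebra in $\YD$ is $\widehat R$, for these structure maps on $R$. By Lemma \ref{hat}, $R$ is a connected shuffle bialgebra in $\YD$.

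The multiplication $R\# B\to H$ induces the isomorphism of bialgebras $\widehat R\# B\to\widehat H$. Separating terms again, it is an isomorphism of shuffle bialgebras, and it is natural in $H$. Conversely, for $H=R\# B$ the formulas above give back the original structure on $H^{co}=R\otimes1$.
\end{proof}

Thus, when $B$ has an antipode, $\Prim(H)=\Prim(H^{co})$ is a $\Psh$ algebra in $\YD$. The action is the adjoint one, the coaction is $\Delta_{0,n}$, and
$$b_{I,J}(x\otimes y)=\begin{cases}x\bullet_{I,J}y-(x_{(-1)}\triangleright y)\bullet_{J,I}x_{(0)},&\text{if } I>J,\\ x\bullet_{I,J}y,&\text{if } I\sim J.\end{cases}$$

\begin{thm}\label{main}
Let $B$ be a bialgebra over a field.

\noi{\bf a)} For every $\Psh$ algebra $V$ in $\YD$, $\UU(V)\# B$ is a shuffle bialgebra over $B$. Its underlying coalgebra is the smash coproduct of $(T(V),\Delta^c)$ with $B$, and its primitive part is $V$.

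\noi{\bf b)} If $B$ has an antipode, then every shuffle bialgebra $H$ over $B$ is naturally isomorphic to $\UU(\Prim(H))\# B$. The functor $\Prim$ is an equivalence between the category of shuffle bialgebras over $B$ and the category of $\Psh$ algebras in $\YD$.

\noi{\bf c)} If $B$ has no antipode, then there is a shuffle bialgebra over $B$ which is not isomorphic to any $\UU(V)\# B$.
\end{thm}

\begin{proof}
Points {\bf a)} and {\bf b)} follow from Proposition \ref{boson} and from Theorem \ref{connected} for $\CC=\YD$.

{\bf c)} If $H\cong\UU(V)\# B$, then the multiplication $H_1^{co}\otimes B\to H_1$ is bijective, by Proposition \ref{boson}. Take for $H$ the shuffle bialgebra of Example \ref{examples} {\bf c)}. We have $H_1=B\otimes B$ and $H_1^{co}=B\otimes1$, and the multiplication is
$$\Phi:B\otimes B\to B\otimes B,\qquad g\otimes h\mapsto gh_{(1)}\otimes h_{(2)}.$$
Let $B$ act on the left of the first factor and coact on the right of the second one. The linear and colinear endomorphisms of $B\otimes B$ are the maps $\Phi_f(g\otimes h)=gf(h_{(1)})\otimes h_{(2)}$, where $f:B\to B$ is recovered as $f(h)=(1\otimes\epsilon)\Phi_f(1\otimes h)$. The composite $\Phi_{f'}\Phi_f$ corresponds to the convolution product of $f$ and $f'$. So, if $\Phi=\Phi_{\rm id}$ is bijective, its inverse is $\Phi_{\mathsf S}$ for a convolution inverse $\mathsf S$ of the identity, and $B$ has an antipode.
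\end{proof}

\section{Homology of enveloping algebras}

We return to a general category $\CC$, and work in a fixed degree $n\geq1$, so all words are words on $[n]$. The {\it bar complex} of a connected shuffle algebra $A$ is
$$\Br_k(A):=\bigoplus_{F\text{ of length }k}A_F,\qquad d:=\sum_{i=1}^{k-1}(-1)^{i-1}\mu_i,$$
where $\mu_i:A_F\to A_{m_iF}$ multiplies the factors $i$ and $i+1$. Over a field its homology is ${\rm Tor}^A(K,K)$, the homology of $A$ studied in \cite{DK}.

Let $V$ be a $\Psh$ algebra. Denote by $V^{(k)}$ the sum of the $V_F$ over all words of length $k$, by $C_k(V)$ the sum over the ascent-free ones, and by $\pi:V^{(k)}\to C_k(V)$ the projection. For a permutation $w\in S_k$ with reduced expression $s_{i_1}\cdots s_{i_r}$, put $t_w:=t_{i_1}\cdots t_{i_r}$. This is well defined, because the $t_i$ satisfy the braid relations. The morphism $t_w$ moves the block $I_p$ to the position $w(p)$. It vanishes on $V_F$ unless $I_p>I_q$ for all $p<q$ with $w(p)>w(q)$. Define
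$$\asym:=\sum_{w\in S_k}\sgn(w)\,t_w:C_k(V)\to V^{(k)},$$
$$\partial:=\sum_{i=1}^{k-1}(-1)^{i-1}\pi\, b_i\,\asym:C_k(V)\to C_{k-1}(V).$$

Let $\alpha_i$ be the projection of $V^{(k)}$ onto the words having an ascent at $i$, and put
$$W_k:=\bigcap_{i=1}^{k-1}\ker(\alpha_i+t_i)\subseteq V^{(k)}.$$

\begin{lem}\label{antisym}
The projection $\pi$ restricts to an isomorphism $W_k\to C_k(V)$, with inverse $\asym$.
\end{lem}

\begin{proof}
For $w\neq1$ the image of $t_w$ lies in words having an ascent. Hence $\pi\asym=1$.

We show next that $\asym$ takes values in $W_k$. Fix $i$. Then $\asym=(1-t_i)\asym_i$, where $\asym_i$ is the sum of the $\sgn(w)t_w$ with $w^{-1}(i)<w^{-1}(i+1)$. Since $\alpha_it_i=t_i$ and $t_i^2=0$, we get $(\alpha_i+t_i)\asym=\alpha_i\asym_i$.

Suppose that $\alpha_it_w\neq0$ on $V_F$, with $F$ ascent-free and $p:=w^{-1}(i)<q:=w^{-1}(i+1)$. Then $I_p<I_q$. For $p<r<q$, either $w(r)<i$, which forces $I_r<I_p$, or $w(r)>i+1$, which forces $I_r>I_q$. Call a block low if it is equal to or smaller than $I_p$, and high if it is equal to or greater than $I_q$. The sequence $I_p,\dots,I_q$ consists of low and high blocks, begins with a low one and ends with a high one. So some low block is immediately followed by a high one. This is an ascent of $F$, a contradiction. Hence $\alpha_i\asym_i=0$.

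It remains to see that $W_k\cap\ker\pi=0$. Let $\pr_G$ be the projection onto $V_G$. If $G$ has an ascent at $i$, then $\pr_G=-t_i\pr_{s_iG}$ on $W_k$, and $s_iG$ has one inversion more than $G$. If $G$ has no ascent, then $\pr_G$ vanishes on $\ker\pi$. By descending induction on the number of inversions, every $\pr_G$ vanishes on $W_k\cap\ker\pi$.
\end{proof}

For $Y\subseteq[\ell-1]$, let $D(\ell,Y)$ be the complex of free abelian groups whose basis consists of the subsets $Z\subseteq Y$, placed in degree $\ell-|Z|$, with
$$dZ=\sum_{j\in Y\setminus Z}(-1)^{|[j-1]\setminus Z|}\,(Z\cup\{j\}).$$
If $Y=\emptyset$, it is concentrated in degree $\ell$. If $Y$ contains an element $y$, it is the cone of an isomorphism $Z\mapsto\pm(Z\cup\{y\})$, so it is contractible.

\begin{thm}\label{homology}
For every $\Psh$ algebra $V$ in $\CC$, $(C(V),\partial)$ is a complex, and
$$\asym:C(V)\longrightarrow\Br(\UU(V))$$
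is a natural quasi-isomorphism. So the homology of any connected shuffle bialgebra $H$ is computed by $C(\Prim(H))$.
\end{thm}

\begin{proof}
By Theorem \ref{pbw}, each factor of $\Br(\UU(V))$ is a sum of objects indexed by increasing words. Concatenating these words, we get
$$\Br(\UU(V))=\bigoplus_{(F,Z)}V_F .$$
Here $F$ is any word, and $Z\subseteq\Asc(F)$ is the set of the positions interior to a factor. The other positions separate two factors, and we call them bars. If $F$ has length $\ell$, the summand $(F,Z)$ has homological degree $\ell-|Z|$.

The differential removes one bar $j\notin Z$. If $j$ is an ascent, this term is the identity from $(F,Z)$ to $(F,Z\cup\{j\})$, with the same sign as in $D(\ell,\Asc(F))$. Otherwise it applies the morphism $N$ of the proof of Theorem \ref{pbw} to a subword which is not increasing. Then it takes values in summands $(G,Z')$ with $G\prec F$.

The summands $(F,\emptyset)$ of length $k$ form $V^{(k)}$, and on them $\mu_i=(\alpha_i+t_i)+b_i$. The part $\alpha_i+t_i$ takes values in the summands $(G,\{i\})$, and $b_i$ takes values in $V^{(k-1)}$. Therefore $W_k$ is the largest subobject of $V^{(k)}$ which $d$ maps into $V^{(k-1)}$. As $d^2=0$, it follows that $d$ maps $W_k$ into $W_{k-1}$. So $W$ is a subcomplex, with differential $\sum_i(-1)^{i-1}b_i$. By Lemma \ref{antisym}, $\asym$ is an isomorphism from $(C(V),\partial)$ onto $W$.

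Filter $\Br(\UU(V))$ and $W$ by the length of $F$. These filtrations are finite. The quotient of index $\ell$ of $W$ is $W_\ell$, placed in degree $\ell$. Let $Q_\ell$ be the corresponding quotient of the bar complex. It lies in degrees at most $\ell$. Its component of degree $\ell$ is $V^{(\ell)}$, on which the differential has the components $\pm(\alpha_i+t_i)$. Hence its homology in degree $\ell$ is $W_\ell$.

Now filter $Q_\ell$ by the number of inversions of $F$. The associated graded complex is
$$\bigoplus_{F\text{ of length }\ell}V_F\otimes D(\ell,\Asc(F)),$$
and it has no homology in degrees other than $\ell$. So the same is true of $Q_\ell$. The inclusion of $W$ is thus a quasi-isomorphism on each quotient of the length filtration, which proves the theorem.
\end{proof}

\begin{cor}\label{free}
Let $X$ be positively graded, and give $\Sh(X)$ the coproduct of Example \ref{examples} {\bf a)}. Then $\Psh(X):=\Prim(\Sh(X))$ is the free $\Psh$ algebra on $X$. The homology of $C(\Psh(X))$ is $X$, concentrated in homological degree one.
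\end{cor}

\begin{proof}
By Theorem \ref{connected}, homomorphisms $\Prim(\Sh(X))\to V$ correspond to homomorphisms of shuffle bialgebras $\Sh(X)\to\UU(V)$. These correspond to morphisms $X\to\Prim(\UU(V))=V$. This proves the first assertion.

For the second one, $\UU(\Psh(X))=\Sh(X)$. The bar complex of $\Sh(X)$ is the sum of the complexes $X_F\otimes D(\ell,[\ell-1])$, where $F$ runs over all words and $\ell$ is the length of $F$. They are contractible for $\ell\geq2$, and we apply Theorem \ref{homology}.
\end{proof}

Now let $\CC$ be the category of vector spaces. The $\Psh$ algebras are the algebras over a binary quadratic operad $\PP$, whose colours are the positive integers. We use the following standard facts (see \cite{Fr} and Chapter 6 of \cite{LV}, and \cite{vdL} for colours). The operadic bar construction ${\mathsf B}\PP$ is graded by the number of vertices. The twisted composite ${\mathsf B}\PP\circ\PP$ is a resolution of the unit collection $\mathcal I$ by free right $\PP$-modules. The operad $\PP$ is {\it Koszul} if the homology of ${\mathsf B}\PP$ in arity $k$ is concentrated in degree $k-1$. In that case, the cobar construction on this homology is the minimal model of $\PP$.

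\begin{thm}\label{koszul}
Over any field, the coloured operad of $\Psh$ algebras is Koszul. Its minimal model is freely generated by operations $b_\sigma$, without symmetries, indexed by the non-identity permutations $\sigma\in S_n$, $n\geq2$. If the maximal increasing runs of $\sigma$ have lengths $n_1,\dots,n_k$, then $b_\sigma$ has inputs of colours $n_1,\dots,n_k$, output of colour $n$, and homological degree $k-2$.
\end{thm}

\begin{proof}
A composite of operations $b_{I,J}$ with $k$ numbered inputs has a type: the word $(I_1,\dots,I_k)$ in which $I_j$ is the set of positions taken by the $j$-th input. The relations (\ref{identity}) are homogeneous for the type, and $S_k$ permutes the types freely. So the symmetric groups act freely on $\PP$ and on ${\mathsf B}\PP$. Therefore ${\mathsf B}\PP\circ\PP$ is a projective resolution of $\mathcal I$, in any characteristic.

Let $\WW_k$ be the collection, concentrated in arity $k$, whose basis consists of the ascent-free words of length $k$ together with a numbering of their blocks. The group $S_k$ acts freely on it, and its Schur functor is $V\mapsto C_k(V)$. Each term of $\partial$ is a permutation of the factors followed by exactly one operation $b_{I,J}$. So $\partial$ defines a complex of projective right $\PP$-modules
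$$\cdots\longrightarrow\WW_3\circ\PP\longrightarrow\WW_2\circ\PP\longrightarrow\WW_1\circ\PP=\PP,$$
augmented to $\mathcal I$. Its component with inputs of colours $n_1,\dots,n_r$ is the multilinear part of $C(\Psh(X))$, where $X$ is spanned by $r$ elements of degrees $n_1,\dots,n_r$. By Corollary \ref{free}, it is a resolution of $\mathcal I$.

Apply $-\circ_{\PP}\mathcal I$ to the two projective resolutions. The first gives ${\mathsf B}\PP$. The second gives the collections $\WW_k$ with zero differential, since every term of $\partial$ contains an operation. Hence the homology of ${\mathsf B}\PP$ in degree $k-1$ is $\WW_k$, which is concentrated in arity $k$. So $\PP$ is Koszul, and the description of the generators follows from Remark \ref{runs}.
\end{proof}

In particular the presentation of Definition \ref{defprim} is minimal. Its generators are indexed by the permutations with one descent, and its relations by the permutations with two descents. The higher syzygies are counted by the remaining Eulerian numbers.

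\section{Applications}

\noi{\bf I. Chains on a simplicial group.}
\ms

Let $G$ be a simplicial monoid such that $G_0$ is a group, and let $K[G]$ be the shuffle bialgebra of Example \ref{examples} {\bf b)}. The boundary operator is not part of this structure. The space $K[G]^{co}$ is spanned by the simplices whose last vertex is $1$. The group $G_0$ acts on it by conjugation, and the coaction is the grading by the first vertex.

\begin{prop}
Let $V=\Prim(K[G])$. Then $K[G]\cong\UU(V)\# K[G_0]$. In particular, the Alexander--Whitney coalgebra of $G$ is the path coalgebra of a graded quiver with set of vertices $G_0$. If all the sets $G_n$ are finite, then
$$\sum_{n\geq1}\dim(V_n)z^n=1-|G_0|\Bigl(\sum_{n\geq0}|G_n|z^n\Bigr)^{-1}.$$
\end{prop}

\begin{proof}
The isomorphism is Theorem \ref{main}, and the formula follows from $K[G]\cong T(V)\otimes K[G_0]$. Choose a homogeneous basis of $V$ on which the coaction has the form $v\mapsto g_v\otimes v$. For each $v$ in this basis and each $g\in G_0$, draw an arrow from $g_vg$ to $g$. The elements $v_1\otimes\dots\otimes v_k\otimes g$ correspond to the paths ending at $g$. The smash coproduct of such an element is
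$$\sum_{r=0}^k(v_1\otimes\dots\otimes v_r\otimes g_{v_{r+1}}\cdots g_{v_k}g)\otimes(v_{r+1}\otimes\dots\otimes v_k\otimes g),$$
which is the deconcatenation of paths.
\end{proof}
\ms

\noi{\bf II. Quantum quasi-shuffle algebras.}
\ms

Let $B$ be a Hopf algebra, and let $(V,m)$ be a non-unital associative algebra in $\YD$. The quantum quasi-shuffle product of \cite{JRZ} is the coalgebra morphism $T(V)\otimes T(V)\to T(V)$ whose projection to $V$ is $m$ on $V\otimes V$, the identity on $V\otimes K$ and on $K\otimes V$, and zero elsewhere. Its bosonization is studied in \cite{FJ}. For $m=0$ one gets the cotensor Hopf algebras of \cite{Ni} and \cite{Ros}. When $V$ is positively graded, these Hopf algebras have the following characterization.

\begin{prop}
The shuffle bialgebras $H$ over $B$ such that $x\bullet_{I,J}y=0$, for all primitive $x,y$ and all $I\sim J$, are classified by the positively graded associative algebras $V$ in $\YD$. The Hopf algebra $(H,*,\Delta)$ is the bosonization of the quantum quasi-shuffle algebra of $V$.
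\end{prop}

\begin{proof}
By Theorem \ref{main}, we have to describe the $\Psh$ algebras with $b_{I,J}=0$ for $I\sim J$. For given sizes there is only one pair with $I>J$, so the remaining operations amount to a graded product $m$. In the terms $b_1b_1t_2$ and $b_1b_2t_1$ of (\ref{identity}), the outer operation is indexed by an overlapping pair, so these terms vanish. The other two vanish unless $I>J>L$. Hence (\ref{identity}) is the associativity of $m$.

Let $f:\Sh(V)\to V$ be the iterated product on the words $I_1>\dots>I_k$, $k\geq 1$, and zero on the other words. For $i\notin\Asc(F)$ we have $ft_i=0$ and $fb_i=f$ on $V_F$. So $f$ factors through $\UU(V)\cong T(V)$, where it is the projection onto $V$. The concatenation of two non-empty increasing words is decreasing only if it is of the form $(I,J)$ with $I>J$. Therefore the projection of $*$ to $V$ is the one which defines the quantum quasi-shuffle product. Since $*$ is a coalgebra morphism by Lemma \ref{hat}, the two products agree.
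\end{proof}
\ms

\noi{\bf III. Free shuffle algebras and runs of permutations.}
\ms

Here $\CC$ is the category of vector spaces. In Section 4 of \cite{Ro}, the primitive part of a free shuffle algebra is shown to be free when the coproduct is induced by a coproduct on the generators. Theorem \ref{homology} gives a criterion which applies to any coproduct, together with a converse.

\begin{prop}
Let $H$ be a connected shuffle bialgebra, and let $V=\Prim(H)$. The following conditions are equivalent:
\begin{enumerate}
\item $V$ is a free $\Psh$ algebra;
\item $H$ is a free shuffle algebra;
\item the complex $C(V)$ has no homology in degree two.
\end{enumerate}
\end{prop}

\begin{proof}
Condition (1) implies (2), because $\UU(\Psh(X))=\Sh(X)$. Condition (2) implies (3), by Theorem \ref{homology} and the computation of $\Br(\Sh(X))$ in Corollary \ref{free}.

Assume (3). Let $X$ be a graded complement in $V$ of the sum of the images of the $b_{I,J}$. The homomorphism $\varphi:\Psh(X)\to V$ is surjective, by induction on the degree, and $C(\varphi)$ induces an isomorphism on the first homology. Suppose that $\varphi$ is bijective in degrees less than $n$. In degree $n$, the map $C_k(\varphi)$ is then bijective for $k\geq2$. So the kernel of the surjection $C(\varphi)$ is $\ker\varphi_n$, placed in homological degree one. The exact sequence
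$${\rm H}_2(C(V))_n\longrightarrow\ker\varphi_n\longrightarrow {\rm H}_1(C(\Psh(X)))_n\xrightarrow{\ \cong\ }{\rm H}_1(C(V))_n$$
shows that $\ker\varphi_n=0$.
\end{proof}

Finally, suppose that $v_n=\dim V_n$ is finite for all $n$, and let $h_n=\dim \UU(V)_n$. Theorem \ref{pbw} gives $\sum_nh_nz^n=(1-\sum_nv_nz^n)^{-1}$. Taking Euler characteristics in Theorem \ref{homology}, we get
$$\Bigl(\sum_{n\geq0}h_n\frac{z^n}{n!}\Bigr)^{-1}=1+\sum_{n\geq1}\frac{z^n}{n!}\sum_{\sigma\in S_n}\ \prod_{r}(-v_{|r|}),$$
where $r$ ranges over the maximal increasing runs of $\sigma$. The integers $v_n\geq 0$ are arbitrary, since we may take $b=0$. This identity is the run theorem of I. Gessel \cite{Ge} and of D. Jackson and R. Aleliunas \cite{JA}, of which Theorem \ref{homology} is therefore a homological form.

\begin{thebibliography}{99}

\bibitem{AM} M. Aguiar, S. Mahajan, {\it Monoidal functors, species and Hopf algebras}, CRM Monograph Series 29, Amer. Math. Soc., 2010.

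\bibitem{Ar} A. Ardizzoni, {\it A Milnor--Moore type theorem for primitively generated braided bialgebras}, arXiv:1003.1085.

\bibitem{Be} G. M. Bergman, {\it The diamond lemma for ring theory}, Adv. Math. 29 (1978), 178--218.

\bibitem{DK} V. Dotsenko, A. Khoroshkin, {\it Shuffle algebras, homology, and consecutive pattern avoidance}, Algebra Number Theory 7 (2013), 673--700.

\bibitem{FJ} X. Fang, R.-Q. Jian, {\it Cofree Hopf algebras on Hopf bimodule algebras}, arXiv:1307.1545.

\bibitem{FR} X. Fang, M. Rosso, {\it Multi-brace cotensor Hopf algebras and quantum groups}, preprint, 2012.

\bibitem{Fr} B. Fresse, {\it Koszul duality of operads and homology of partition posets}, Contemp. Math. 346 (2004), 115--215.

\bibitem{Ge} I. M. Gessel, {\it Generating functions and enumeration of sequences}, Ph.D. thesis, MIT, 1977.

\bibitem{JA} D. M. Jackson, R. Aleliunas, {\it Decomposition based generating functions for sequences}, Canad. J. Math. 29 (1977), 971--1009.

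\bibitem{JRZ} R.-Q. Jian, M. Rosso, J. Zhang, {\it Quantum quasi-shuffle algebras}, Lett. Math. Phys. 92 (2010), 1--16.

\bibitem{Kh} V. K. Kharchenko, {\it Connected braided Hopf algebras}, J. Algebra 307 (2007), 24--48.

\bibitem{vdL} P. van der Laan, {\it Coloured Koszul duality and strongly homotopy operads}, arXiv:math/0312147.

\bibitem{Lo} J.-L. Loday, {\it Generalized bialgebras and triples of operads}, Ast\'erisque 320 (2008).

\bibitem{LR1} J.-L. Loday, M. Ronco, {\it On the structure of cofree Hopf algebras}, J. Reine Angew. Math. 592 (2006), 123--155.

\bibitem{LR2} J.-L. Loday, M. Ronco, {\it Permutads}, J. Combin. Theory Ser. A 120 (2013), 340--365.

\bibitem{LV} J.-L. Loday, B. Vallette, {\it Algebraic operads}, Grundlehren Math. Wiss. 346, Springer, 2012.

\bibitem{Ma} S. Majid, {\it Cross products by braided groups and bosonization}, J. Algebra 163 (1994), 165--190.

\bibitem{Ni} W. D. Nichols, {\it Bialgebras of type one}, Comm. Algebra 6 (1978), 1521--1552.

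\bibitem{Pr} S. Priddy, {\it Koszul resolutions}, Trans. Amer. Math. Soc. 152 (1970), 39--60.

\bibitem{Ra} D. E. Radford, {\it The structure of Hopf algebras with a projection}, J. Algebra 92 (1985), 322--347.

\bibitem{Ro} M. Ronco, {\it Shuffle bialgebras}, Ann. Inst. Fourier 61 (2011), 799--850; arXiv:math/0703437. Section numbers refer to the arXiv version.

\bibitem{Ros} M. Rosso, {\it Quantum groups and quantum shuffles}, Invent. Math. 133 (1998), 399--416.

\bibitem{We} C. Westerland, {\it Structure theorems for braided Hopf algebras}, arXiv:2406.13874.

\end{thebibliography}

\end{document}
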